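\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\title[Vector-valued BMO and a random walk]{Vector-valued BMO, Carleson's condition, and a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bounded mean oscillation, conical square function, UMD space, martingale, paraproduct}
\subjclass[2020]{42B35 (primary); 42B25, 46E40, 60G46 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hyt\"onen and Weis that each of the \(L^q\) Carleson norms, \(0<q<\infty\), characterizes the BMO functions with values in a UMD space. The main observation is that the conical square function is dominated pointwise by the expected square function of the increments along one explicit random walk. The UMD property can then be applied directly, and no theory of singular integrals, Fourier multipliers or Hardy spaces is needed.

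The \(L^p\) estimate for paraproducts with a BMO symbol follows in a few lines, without a Carleson embedding theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\psi\) be a Schwartz function on \(\R^n\) with integral zero, and let \(\psi_t(x):=t^{-n}\psi(x/t)\). The oscillation of a function \(f\) at different places and scales is recorded by \(F(y,t):=f*\psi_t(y)\). For scalar \(f\) and non-degenerate \(\psi\), a theorem going back to Fefferman and Stein~\cite{FS} says that
\begin{equation}\label{eq:classical}
  \Norm{f}{\BMO(\R^n)}\eqsim\sup_B\Big(\frac{1}{|B|}\int_B
  \iint_{|y-x|<t<r(B)}|F(y,t)|^2\frac{\ud y\ud t}{t^{n+1}}\ud x\Big)^{1/2},
\end{equation}
where \(B\) runs through all balls and \(r(B)\) denotes the radius.

Since the work of Bourgain~\cite{Bourgain} and McConnell~\cite{McConnell}, quadratic estimates have been extended to functions with values in a Banach space \(X\) by using random sums in place of sums of squares, and by assuming that martingale differences in \(X\) are unconditional (UMD). For \eqref{eq:classical}, this was done by Hyt\"onen and Weis~\cite{HW}. They replace the \(L^2\) norm over the truncated cone by a Gauss norm, and the \(L^2\) average over \(B\) by an \(L^q\) average. The resulting functional \(C_q(F)\) is recalled in Section~\ref{sec:AC}. The purpose of this note is to give a simpler proof of their main result.

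\begin{theorem}[\cite{HW}, Theorem 1.3]\label{thm:main}
Let \(X\) be a UMD space and \(q\in(0,\infty)\). Let \(\psi\in\mathscr{S}(\R^n)\) have integral zero, let \(f\in L^1_{\mathrm{loc}}(\R^n;X)\) satisfy
\begin{equation}\label{eq:growth}
  \int_{\R^n}\frac{|f(x)|_X}{(1+|x|)^{n+1}}\ud x<\infty,
\end{equation}
and put \(F(y,t):=f*\psi_t(y)\).
\begin{itemize}
\item If \(f\in\BMO(\R^n;X)\), then \(\Norm{C_q(F)}{L^\infty(\R^n)}\lesssim\Norm{f}{\BMO(\R^n;X)}\).
\item If \(C_q(F)\in L^\infty(\R^n)\) and \(\psi\) is non-degenerate (see Section~\ref{ss:test}), then \(f\in\BMO(\R^n;X)\) and \(\Norm{f}{\BMO(\R^n;X)}\lesssim\Norm{C_q(F)}{L^\infty(\R^n)}\).
\end{itemize}
\end{theorem}

The application in \cite{HW} concerns the paraproduct. Given a second function \(\phi\in\mathscr{S}(\R^n)\), this is defined weakly by
\begin{equation}\label{eq:para}
  \pair{P(f,u)}{g}:=\int_0^\infty\pair{\psi_t*[(\psi_t*f)(\phi_t*u)]}{g}\frac{\ud t}{t}.
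\end{equation}
Its boundedness will need no tools beyond those used for Theorem~\ref{thm:main}.

\begin{theorem}[\cite{HW}, Theorem 1.5]\label{thm:para}
Let \(X\) be a UMD space, \(p\in(1,\infty)\), \(f\in\BMO(\R^n;X)\) and \(u\in L^p(\R^n)\). Then \eqref{eq:para} converges absolutely for every \(g\in L^{p'}(\R^n;X')\), and
\[
  \Norm{P(f,u)}{L^p(\R^n;X)}\lesssim\Norm{f}{\BMO(\R^n;X)}\Norm{u}{L^p(\R^n)}.
\]
\end{theorem}

The original proof of Theorem~\ref{thm:main} rests on two theorems of Hyt\"onen, van Neerven and Portal~\cite{HNP}. The first is the \(L^p\) estimate for the conical square function, which they deduce from a \(T(1)\) theorem for UMD-valued functions and Hilbert space valued kernels. The second allows a change of aperture, and comes from vector-valued estimates for conditional expectations and dyadic translations. In \cite{HW}, these are combined with vector-valued Calder\'on--Zygmund theory and \(H^1\)--BMO duality. The later treatments of vector-valued tent spaces in \cite{Kemppainen} and of a Bessel analogue in \cite{BCR} also rely on the \(L^p\) estimate from \cite{HNP}.

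None of these results is assumed here. We prove the \(L^p\) estimate by applying the UMD inequality to a single martingale, which is built on the identity
\[
  \frac{1}{1+2|\zeta|}=\frac{1}{1+|\zeta|}\Big(\frac12+\frac12\cdot\frac{1}{1+2|\zeta|}\Big).
\]
The rest of the proof takes place on one ball and uses one aperture. The only external ingredients are the scalar John--Nirenberg inequality and textbook facts on UMD spaces and Gaussian sums, all stated in Section~\ref{sec:prelim}.

Several of the ideas have a history. Martingales were brought into Littlewood--Paley theory for semigroups by Stein~\cite{Topics}; see \cite{LPS} for UMD spaces. Representations of convolution operators as averages of martingale transforms go back to Gundy and Varopoulos~\cite{GV} and, in UMD spaces, to \cite{McConnell}. Closest to our argument is that of Ba\~nuelos and Bogdan~\cite{BB}, extended to UMD spaces in \cite{Yar}. They multiply each martingale jump by a bounded function of the jump of an underlying L\'evy process, and integrate over the starting point. What appears to be new is the choice of a walk for which this device produces \emph{every} Schwartz kernel of integral zero, and hence all the values of \(F\) in a cone at once. The remaining steps are classical \cite{FS,CMS,Stein}, and occur in some form in \cite{HW}: the splitting of a BMO function into a near and a far part, the reproducing formula, and the stopping time in Lemma~\ref{lem:duality}.

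Sections~\ref{sec:prelim} and~\ref{sec:AC} fix the notation. Section~\ref{sec:est} contains the random walk argument and a duality inequality. Theorems~\ref{thm:main} and~\ref{thm:para} are deduced in Sections~\ref{sec:BMO} and~\ref{sec:para}.

\section{Preliminaries}\label{sec:prelim}

Throughout, \(X\) is a complex UMD space. Implicit constants may depend on \(n\), \(X\), the exponents and the test functions \(\psi,\phi\). The Fourier transform is \(\hat\theta(\zeta)=\int\theta(x)e^{-ix\cdot\zeta}\ud x\).

\subsection{Mean oscillation}
We write \(f_B\) for the average of \(f\) over a ball \(B\), and \(\Norm{f}{\BMO}:=\sup_B|B|^{-1}\int_B|f-f_B|_X\). If \(f\) has average zero over \(B(0,3)\), then for \(p\in[1,\infty)\)
\begin{equation}\label{eq:JN}
  \Norm{f}{L^p(B(0,3);X)}+\int_{\R^n}\frac{|f(x)|_X}{(1+|x|)^{n+1}}\ud x\lesssim\Norm{f}{\BMO}.
\end{equation}
Indeed, the scalar function \(|f|_X\) has BMO norm at most \(2\Norm{f}{\BMO}\), and average at most \(\Norm{f}{\BMO}\) over \(B(0,3)\). So \eqref{eq:JN} follows from the John--Nirenberg inequality and the usual summation over dyadic annuli (\cite{Stein}, Section IV.1).

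\subsection{UMD spaces}
The UMD property means that, for \(p\in(1,\infty)\), all finite \(X\)-valued martingale difference sequences satisfy \(\E|\sum\pm d_k|_X^p\lesssim\E|\sum d_k|_X^p\), uniformly in the signs. It passes to \(X'\), and implies that \(X\) is reflexive and has finite cotype (\cite{HNVW}, Chapters 4 and 7).

Let \(\gamma_k\) be independent complex standard Gaussian variables. For vectors \(\xi_k\in X\), put
\[
  \Norm{(\xi_k)}{\gamma}:=\Big(\E\Big|\sum_k\gamma_k\xi_k\Big|_X^2\Big)^{1/2}.
\]
In a space of finite cotype, this is comparable to \((\E|\sum\varepsilon_k\xi_k|_X^p)^{1/p}\), where the \(\varepsilon_k\) are independent random signs (\cite{HNVW}, Chapters 6 and 7). Averaging the UMD inequality over the signs therefore gives
\begin{equation}\label{eq:UMD}
  \E\Norm{(d_k)}{\gamma}^p\lesssim\E\Big|\sum_k d_k\Big|_X^p .
\end{equation}

\subsection{Gauss norms}
Let \(H:=L^2(\R^{n+1}_+,\ud y\ud t/t^{n+1})\), where \(\R^{n+1}_+:=\R^n\times(0,\infty)\). Suppose that \(F:\R^{n+1}_+\to X\) is strongly measurable and \(\pair{F}{\xi'}\in H\) for all \(\xi'\in X'\). Then the Pettis integral \(I_Fh:=\iint Fh\ud y\ud t/t^{n+1}\) defines an operator from \(H\) to \(X\), and we set
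\[
  \Norm{F}{\gamma(X)}:=\Norm{(I_Fe_j)_{j\geq1}}{\gamma}
\]
for any orthonormal basis \((e_j)\) of \(H\). The value is \(\infty\) if \(I_F\) is undefined or the Gaussian series does not converge in \(L^2\). We use the following standard properties (\cite{HNVW}, Chapter 9).
\begin{itemize}
\item[(G1)] For finitely many orthogonal \(h_k\in H\) and any \(\xi_k\in X\),
\[
  \Big\|\sum_k h_k\otimes\xi_k\Big\|_{\gamma(X)}
  =\big\|(\Norm{h_k}{H}\xi_k)\big\|_{\gamma}
  \leq\max_k\Norm{h_k}{H}\,\Norm{(\xi_k)}{\gamma}.
\]
\item[(G2)] \(\Norm{mF}{\gamma(X)}\leq\Norm{m}{\infty}\Norm{F}{\gamma(X)}\) for measurable scalar functions \(m\).
\item[(G3)] \(\Norm{F1_E}{\gamma(X)}=\sup_j\Norm{F1_{E_j}}{\gamma(X)}\) if the measurable sets \(E_j\) increase to \(E\).
\item[(G4)] \(\iint|\pair{F}{G}|\ud y\ud t/t^{n+1}\leq\Norm{F}{\gamma(X)}\Norm{G}{\gamma(X')}\).
\end{itemize}
These are, in order, the contraction principle, the ideal property, the Fatou property (valid because \(X\) does not contain \(c_0\)), and trace duality. Like any Banach space norm, the Gauss norm satisfies Minkowski's integral inequality. In particular, by (G1) with a single term,
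\begin{equation}\label{eq:Mink}
  \Big\|\int_{\R^n}K(\cdot,z)f(z)\ud z\Big\|_{\gamma(X)}
  \leq\int_{\R^n}\Norm{K(\cdot,z)}{H}|f(z)|_X\ud z
\end{equation}
for scalar kernels \(K\) on \(\R^{n+1}_+\times\R^n\).

\subsection{Test functions}\label{ss:test}
The function \(\psi\) is \emph{non-degenerate} if there is no ray from the origin on which \(\hat\psi\) vanishes identically. In this case, compactness of the unit sphere provides a non-negative \(\chi\in C_c^\infty(\R^n\setminus\{0\})\) such that the denominator in
\[
  \hat\rho(\zeta):=\frac{\chi(\zeta)\overline{\hat\psi(-\zeta)}}
  {\int_0^\infty\chi(s\zeta)|\hat\psi(-s\zeta)|^2\ud s/s}
\]
is positive for \(\zeta\neq0\). This defines a function \(\rho\in\mathscr{S}(\R^n)\) with integral zero. For \(\zeta\ne0\), the function \(t\mapsto\hat\rho(t\zeta)\hat\psi(-t\zeta)\) is non-negative and has integral one with respect to \(\ud t/t\). Fourier inversion and Fubini's theorem then yield Calder\'on's formula
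\begin{equation}\label{eq:Calderon}
  g(x)=\int_0^\infty\int_{\R^n}g*\rho_t(y)\,\psi_t(y-x)\ud y\frac{\ud t}{t},
  \qquad g\in\mathscr{S}(\R^n),\ x\in\R^n.
\end{equation}

\section{The functionals \(A\) and \(C\)}\label{sec:AC}

For \(r\in[0,\infty]\), let \(\Gamma^r(x):=\{(y,t):|y-x|<t<r\}\), and let \(\Gamma(x):=\Gamma^\infty(x)\). The vector-valued forms of the functionals of Coifman, Meyer and Stein~\cite{CMS} are
\begin{gather*}
  A(F|r)(x):=\Norm{F1_{\Gamma^r(x)}}{\gamma(X)},\qquad A(F):=A(F|\infty),\\
  C_q(F)(x):=\sup_{B\ni x}\Big(\frac1{|B|}\int_BA(F|r(B))(z)^q\ud z\Big)^{1/q}.
\end{gather*}
A compact subset of \(\Gamma^r(x)\) lies in \(\Gamma^r(x')\) for all \(x'\) near \(x\). By (G2) and (G3), \(A(F|r)\) is therefore lower semicontinuous, and in particular measurable. Since balls have positive measure,
\begin{equation}\label{eq:Cq}
  \Norm{C_q(F)}{L^\infty}^q=\sup_B\frac1{|B|}\int_BA(F|r(B))(x)^q\ud x.
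\end{equation}

Replacing \(f(x)\) by \(f(c+rx)\) changes \(F(y,t)=f*\psi_t(y)\) into \(F(c+ry,rt)\). This preserves condition \eqref{eq:growth} and the BMO norm. It also preserves \eqref{eq:Cq}, because the measure \(\ud y\ud t/t^{n+1}\) is invariant. In both halves of Theorem~\ref{thm:main}, it is thus enough to estimate the relevant average over the unit ball.

\section{Two estimates for the \(A\) and \(C\) functionals}\label{sec:est}

The first estimate is a case of \cite{HNP}, Theorem 4.8. It carries the main difficulty of Theorem~\ref{thm:main}, and we prove it from \eqref{eq:UMD}.

\begin{theorem}\label{thm:Lp}
Let \(p\in(1,\infty)\), let \(\psi\in\mathscr{S}(\R^n)\) have integral zero, and let \(F(y,t):=f*\psi_t(y)\) with \(f\in L^p(\R^n;X)\). Then
\[
  \Norm{A(F)}{L^p(\R^n)}\lesssim\Norm{f}{L^p(\R^n;X)}.
\]
\end{theorem}

We begin with the law of the walk. Averaging the Poisson kernels, whose Fourier transforms are \(e^{-s|\zeta|}\), we obtain an even probability density
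\[
  \mu(w):=\int_0^\infty\frac{c_n s}{(s^2+|w|^2)^{(n+1)/2}}\,e^{-s}\ud s,
  \qquad \hat\mu(\zeta)=\frac1{1+|\zeta|}.
\]
The range \(1\leq s\leq2\) shows that \(\mu(w)\gtrsim(1+|w|)^{-n-1}\). As before, \(\mu_t(w):=t^{-n}\mu(w/t)\). The identity displayed in the introduction says that
\begin{equation}\label{eq:step}
  \mu_2=\mu*\nu,\qquad\text{where}\quad\nu:=\tfrac12(\delta_0+\mu_2).
\end{equation}
(In probabilistic terms, \(\mu\) is a Linnik law, and \eqref{eq:step} expresses its well-known self-decomposability.) The use of this law is that it has heavy tails and convolution with it is easy to invert.

\begin{lemma}\label{lem:factor}
For every \(\theta\in\mathscr{S}(\R^n)\) with integral zero, there is a bounded function \(a_\theta\) on \(\R^n\) such that
\[
  \int a_\theta\ud\nu=0,\qquad\theta=\mu_2*\mu*(a_\theta\nu).
\]
The value \(a_\theta(w)\) is jointly Borel in \((\theta,w)\), and it is uniformly bounded when \(\theta\) ranges over a bounded subset of \(\mathscr{S}(\R^n)\).
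\end{lemma}

\begin{proof}
Let \(\Lambda:=(-\Delta)^{1/2}\), the operator with symbol \(|\zeta|\), and put
\[
  b:=(1+2\Lambda)(1+\Lambda)\theta=\theta+3\Lambda\theta-2\Delta\theta.
\]
We claim that \(|b(w)|\lesssim(1+|w|)^{-n-1}\), with a constant controlled by finitely many Schwartz seminorms of \(\theta\). Only the term
\[
  \Lambda\theta(w)=c_n'\int_{\R^n}\frac{2\theta(w)-\theta(w+v)-\theta(w-v)}{|v|^{n+1}}\ud v
\]
needs attention. Let \(R:=(1+|w|)/2\). For \(|v|\leq R\), the numerator is \(O(|v|^2R^{-n-2})\) by Taylor's formula, so this part contributes \(O(R^{-n-1})\). The rest contributes \(O(R^{-1}|\theta(w)|+R^{-n-1}\Norm{\theta}{L^1})\), and the claim follows.

Thus \(|b|\lesssim\mu_2\). Taking Fourier transforms, we see that \(\int b=0\) and \(\theta=\mu_2*\mu*b\). Set \(a_\theta(0):=0\) and \(a_\theta(w):=2b(w)/\mu_2(w)\) for \(w\neq0\). Then \(a_\theta\nu\) is the measure with density \(b\), and all the assertions hold.
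\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Fix \(N\geq1\), and let \(k\) run through the integers with \(-N\leq k<N\). The sets
\[
  W_k(x):=\{(y,t)\in\Gamma(x):2^k\leq t<2^{k+1}\}
\]
are disjoint, and each has measure \(|B(0,1)|\log2\) with respect to \(\ud y\ud t/t^{n+1}\). Put \(A_N(x):=\Norm{F1_{\bigcup_kW_k(x)}}{\gamma(X)}\). By (G3) and monotone convergence, it suffices to prove \(\Norm{A_N}{L^p}\lesssim\Norm{f}{L^p}\) uniformly in \(N\). For fixed \(N\) and \(x\), \eqref{eq:Mink} and H\"older's inequality show that \(A_N(x)\) is a continuous seminorm of \(f\in L^p(\R^n;X)\). By Fatou's lemma, we may hence assume that \(f\in C_c(\R^n;X)\).

Take independent random vectors \(S_{-N},Z_{-N},\dots,Z_{N-1}\) in \(\R^n\) such that \(2^NS_{-N}\) has density \(\mu\) and \(2^{-k}Z_k\) has law \(\nu\). Define \(S_{k+1}:=S_k+Z_k\). Then \(S_k\) is independent of \(Z_k\), and it has density \(\mu_{2^k}\) by \eqref{eq:step}. With \(f_j:=f*\mu_{2^j}\), let
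\[
  d_k(x):=f_{k+1}(x-S_{k+1})-f_k(x-S_k).
\]
For \(\theta\) as in Lemma~\ref{lem:factor}, the variable \(a_\theta(2^{-k}Z_k)\) has mean zero and is independent of \(S_k\). Consequently
\begin{equation}\label{eq:rep}
\begin{split}
  \E\big[a_\theta(2^{-k}Z_k)d_k(x)\big]
  &=\E\big[a_\theta(2^{-k}Z_k)f_{k+1}(x-S_k-Z_k)\big]\\
  &=f*\big(\mu_2*\mu*(a_\theta\nu)\big)_{2^k}(x)=f*\theta_{2^k}(x).
\end{split}
\end{equation}

If \((y,t)\in W_k(x)\), then \(F(y,t)=f*\theta_{2^k}(x)\) for
\[
  \theta(w):=\psi_s(w+z),\qquad s:=2^{-k}t\in[1,2),\quad z:=2^{-k}(y-x)\in B(0,2).
\]
These functions have integral zero and form a bounded subset of \(\mathscr{S}(\R^n)\). With this choice of \(\theta\), define \(h_k(y,t):=a_\theta(2^{-k}Z_k)\) on \(W_k(x)\), and \(h_k:=0\) elsewhere. The \(h_k\) are random elements of \(H\) with disjoint supports and \(\Norm{h_k}{H}\lesssim1\), and \eqref{eq:rep} reads
\[
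  F1_{\bigcup_kW_k(x)}=\E\sum_kh_k\otimes d_k(x).
\]
Minkowski's inequality and (G1) now give the pointwise domination
\begin{equation}\label{eq:domination}
  A_N(x)\lesssim\E\Norm{(d_k(x))}{\gamma}.
\end{equation}

Raise this to the power \(p\), use Jensen's inequality, and integrate in \(x\). For each realization of the walk we may translate \(x\) by \(S_N\), so that
\[
  \Norm{A_N}{L^p}^p\lesssim\E\int_{\R^n}\Norm{(d_k(x))}{\gamma}^p\ud x
  =\int_{\R^n}\E\Norm{(d_k(x+S_N))}{\gamma}^p\ud x.
\]
Here \(d_k(x+S_N)=M_{k+1}(x)-M_k(x)\), where
\[
  M_k(x):=f_k(x+Z_k+\dots+Z_{N-1}),\qquad M_N(x):=f_N(x).
\]
By \eqref{eq:step} and the symmetry of \(\nu\), we have \(\E f_k(v+Z_k)=f_{k+1}(v)\) for every \(v\in\R^n\). Hence \(\E[M_k(x)\mid Z_{k+1},\dots,Z_{N-1}]=M_{k+1}(x)\), which means that \(M_N(x),M_{N-1}(x),\dots,M_{-N}(x)\) is a martingale for each fixed \(x\). By \eqref{eq:UMD},
\[
  \Norm{A_N}{L^p}^p\lesssim\int_{\R^n}\E|M_N(x)-M_{-N}(x)|_X^p\ud x
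  \leq\big(\Norm{f_N}{L^p}+\Norm{f_{-N}}{L^p}\big)^p\leq2^p\Norm{f}{L^p}^p.\qedhere
\]
\end{proof}

The second estimate is the classical tent space duality inequality (\cite{CMS}; \cite{Stein}, Section IV.4.4). A finer vector-valued version appears in \cite{HW}, but stopping at a constant level is enough for us.

\begin{lemma}\label{lem:duality}
Let \(F:\R^{n+1}_+\to X\) and \(G:\R^{n+1}_+\to X'\) be strongly measurable, let \(q\in(0,\infty)\), and suppose that \(C_q(F)\in L^\infty(\R^n)\). Then
\[
  \iint_{\R^{n+1}_+}|\pair{F}{G}|\frac{\ud y\ud t}{t}
  \lesssim\Norm{C_q(F)}{L^\infty}\Norm{A(G)}{L^1}.
\]
\end{lemma}

\begin{proof}
Let \(\lambda:=2^{1/q}\Norm{C_q(F)}{L^\infty}\) and \(\tau(x):=\sup\{r\geq0:A(F|r)(x)\leq\lambda\}\). By (G2) and (G3), we have \(A(F|\tau(x))(x)\leq\lambda\) and \(\{\tau\geq t\}=\{A(F|t)\leq\lambda\}\). By \eqref{eq:Cq} and Chebyshev's inequality, this set occupies at least half of every ball of radius \(t\). Thus \(t^n\lesssim|\{x:|y-x|<t\leq\tau(x)\}|\) for all \((y,t)\). Tonelli's theorem and (G4) give
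\[
  \iint_{\R^{n+1}_+}|\pair{F}{G}|\frac{\ud y\ud t}{t}
  \lesssim\int_{\R^n}\iint_{\Gamma^{\tau(x)}(x)}|\pair{F}{G}|\frac{\ud y\ud t}{t^{n+1}}\ud x
  \leq\lambda\int_{\R^n}A(G)(x)\ud x.\qedhere
\]
\end{proof}

\section{The characterization of \(\BMO\)}\label{sec:BMO}

We now prove Theorem~\ref{thm:main}. As explained in Section~\ref{sec:AC}, only the ball \(B:=B(0,1)\) has to be considered.

\begin{proof}[Proof of \(\Norm{C_q(F)}{L^\infty}\lesssim\Norm{f}{\BMO}\)]
By H\"older's inequality we may take \(q\geq2\). Since \(\int\psi=0\), we may also assume that \(f\) has average zero over \(3B=B(0,3)\). Write \(F=F_{\mathrm{in}}+F_{\mathrm{out}}\) according to the splitting \(f=f1_{3B}+f1_{(3B)^c}\). Theorem~\ref{thm:Lp} and \eqref{eq:JN} give
\[
  \Norm{A(F_{\mathrm{in}}|1)}{L^q(B)}\lesssim\Norm{f}{L^q(3B;X)}\lesssim\Norm{f}{\BMO}.
\]
If \(x\in B\), \((y,t)\in\Gamma^1(x)\) and \(|z|\geq3\), then \(|y-z|\geq|z|/3\), so that \(|\psi_t(y-z)|\lesssim t|z|^{-n-1}\). As \(\Norm{t1_{\Gamma^1(x)}}{H}^2=|B|/2\), it follows from \eqref{eq:Mink} and \eqref{eq:JN} that
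\[
  A(F_{\mathrm{out}}|1)(x)\lesssim\int_{|z|\geq3}\frac{|f(z)|_X}{|z|^{n+1}}\ud z
  \lesssim\Norm{f}{\BMO},\qquad x\in B.
\]
Adding the two estimates, we get \(\Norm{A(F|1)}{L^q(B)}\lesssim\Norm{f}{\BMO}\).
\end{proof}

\begin{proof}[Proof of \(\Norm{f}{\BMO}\lesssim\Norm{C_q(F)}{L^\infty}\)]
Let \(g\in C_c^\infty(B)\otimes X'\) satisfy \(\int g=0\) and \(\Norm{g}{\infty}\leq1\). We first show that
\begin{equation}\label{eq:test}
  \Big|\int_{\R^n}\pair{f}{g}\ud x\Big|\lesssim\Norm{C_q(F)}{L^\infty}.
\end{equation}
With \(\rho\) from Section~\ref{ss:test}, put
\[
  G(y,t):=g*\rho_t(y)=\int_B[\rho_t(y-z)-\rho_t(y)]g(z)\ud z.
\]
Since \(|\nabla\rho_t(w)|\lesssim t(t+|w|)^{-n-2}\), the mean value theorem gives
\begin{equation}\label{eq:decay}
  |\rho_t(y-z)-\rho_t(y)|\lesssim\frac{t}{(t+|y|)^{n+2}}
  \qquad\text{for }z\in B,\ t+|y|\geq2.
\end{equation}
On \(\Gamma(x)\) we have \(t+|y|\geq\max(t,|x|)\). For \(|x|\geq2\), \eqref{eq:Mink} and \eqref{eq:decay} therefore imply
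\[
  A(G)(x)\lesssim\Big(\int_0^\infty\frac{t\ud t}{(t+|x|)^{2n+4}}\Big)^{1/2}\lesssim|x|^{-n-1}.
\]
On the other hand, \(\int_{2B}A(G)\lesssim\Norm{A(G)}{L^2}\lesssim\Norm{g}{L^2}\lesssim1\) by Theorem~\ref{thm:Lp} in \(X'\). Hence \(\Norm{A(G)}{L^1}\lesssim1\). In view of Lemma~\ref{lem:duality}, \eqref{eq:test} will follow from the identity
\begin{equation}\label{eq:pairing}
  \int_{\R^n}\pair{f}{g}\ud x=\iint_{\R^{n+1}_+}\pair{F}{G}\frac{\ud y\ud t}{t}.
\end{equation}

To obtain \eqref{eq:pairing}, we pair \eqref{eq:Calderon} with \(f(x)\) and integrate in \(x\) first. We must check absolute convergence, and here the constants \(c_g\) may depend on \(g\). As \(g\) is Lipschitz and \(\int\rho=0\), we have \(|G(y,t)|_{X'}\leq c_gt\). Together with \eqref{eq:decay}, this shows that \(|G(y,t)|_{X'}\leq c_gt(1+t+|y|)^{-n-2}\) everywhere. Using \(1+t+|x|\leq(1+t+|y|)(1+|y-x|/t)\) and the rapid decay of \(\psi\), we find
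\[
  \iint_{\R^{n+1}_+}|G(y,t)|_{X'}|\psi_t(y-x)|\frac{\ud y\ud t}{t}
  \leq\int_0^\infty\frac{c_g\ud t}{(1+t+|x|)^{n+2}}\leq\frac{c_g}{(1+|x|)^{n+1}}.
\]
By \eqref{eq:growth}, this is integrable against \(|f(x)|_X\). So Fubini's theorem applies, and \eqref{eq:pairing} and \eqref{eq:test} are proved.

Finally, fix \(\eta\in C_c^\infty(B)\) with \(\int\eta=1\), and let \(\xi:=\int f\eta\in X\). If \(h\in C_c^\infty(B)\otimes X'\) and \(\Norm{h}{\infty}\leq1\), then \(g:=h-\eta\int h\) has integral zero and \(\Norm{g}{\infty}\lesssim1\). Moreover, \(\int\pair{f-\xi}{h}=\int\pair{f}{g}\). Such functions \(h\) are norming for \(L^1(B;X)\), as one checks on simple functions. By \eqref{eq:test}, we conclude that
\[
  \int_B|f-f_B|_X\ud x\leq2\int_B|f-\xi|_X\ud x\lesssim\Norm{C_q(F)}{L^\infty}.\qedhere
\]
\end{proof}

\section{Paraproducts}\label{sec:para}

In \cite{HW}, the factor \(\phi_t*u\) is grouped with \(F\), and the product is estimated by a Carleson embedding theorem. That theorem is of independent interest and is not reproved here. It is not needed for Theorem~\ref{thm:para} if the factor is grouped with the dual function instead.

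\begin{proof}[Proof of Theorem~\ref{thm:para}]
Put \(F(y,t):=f*\psi_t(y)\), \(U(y,t):=u*\phi_t(y)\) and \(G(y,t):=\int\psi_t(x-y)g(x)\ud x\). The function \(F\) is bounded, by \eqref{eq:JN} and rescaling. Hence \((UF)(\cdot,t)\in L^p(\R^n;X)\), and the pairing under the integral in \eqref{eq:para} equals \(\int\pair{F(y,t)}{U(y,t)G(y,t)}\ud y\).

On \(\Gamma(x)\) we have \(|U|\lesssim\mathcal{M}u(x)\), where \(\mathcal{M}\) is the Hardy--Littlewood maximal operator. Thus \(A(UG)\lesssim\mathcal{M}u\cdot A(G)\) by (G2). Lemma~\ref{lem:duality} and H\"older's inequality yield
\[
\begin{split}
  \iint_{\R^{n+1}_+}|\pair{F}{UG}|\frac{\ud y\ud t}{t}
  &\lesssim\Norm{C_1(F)}{L^\infty}\Norm{\mathcal{M}u}{L^p}\Norm{A(G)}{L^{p'}}\\
  &\lesssim\Norm{f}{\BMO}\Norm{u}{L^p}\Norm{g}{L^{p'}},
\end{split}
\]
where the last step uses Theorem~\ref{thm:main}, the maximal inequality, and Theorem~\ref{thm:Lp} in \(X'\). Since \(X\) is reflexive, the dual of \(L^{p'}(\R^n;X')\) is \(L^p(\R^n;X)\). So \(P(f,u)\) belongs to this space and satisfies the stated bound.
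\end{proof}

\end{document}
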